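\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\Diff}{Diff}

\begin{document}

\title[Isolated singularities]{Isolated singularities in dimensions
$(4,3)$ and $(8,5)$: a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Funar's structure theorem for closed
$2k$-manifolds which map to $(k+1)$-manifolds with finitely many critical
points, $k\in\{2,4\}$. The proof needs no classification of germs. For
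$k=2$ we obtain the whole original statement. For $k=4$ that statement is
false, as an $S^4$-bundle over $S^4$ shows. We prove it with one change:
the summand $\#_rS^4\times S^4$ must be allowed to be a $3$-connected
manifold with the same intersection form and non-zero Pontryagin class.
We also compute the minimal number of critical points in the non-fibered
case, for all fundamental groups.
\end{abstract}

\subjclass{57R45, 58K05, 57R60, 57R70}

\maketitle

\tableofcontents

\section{Introduction and statements}

For closed connected oriented smooth manifolds $M$ and $N$, write
$\varphi(M,N)$ for the least number of critical points that a smooth map
$M\to N$ can have. Throughout the paper $\dim M=2k$ and $\dim N=k+1$, with
$k\in\{2,4\}$.

These dimensions are special because of the cones over the Hopf maps.
Maps built from such cones were studied by Antonelli \cite{Ant} and
Timourian \cite{Tim}, and later by Funar, Pintea and Zhang \cite{FPZ}. Church
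and Timourian \cite{CT} classified the isolated singularities for $k=2$.
The main theorem of Funar \cite[Theorem 1.2]{F} asserts the following.

\begin{quote}
(F) If $\varphi(M,N)$ is finite, then for some homotopy sphere $\Sigma$
either $M\cong W\#\Sigma$, where $W$ fibers over $N$, and
$\varphi(M,N)\leq1$; or
\[M\cong\bigl(W\oplus_{j=1}^d\#_{r_j}S^k\times S^k\bigr)\#\Sigma,\qquad
\varphi(M,N)\leq\textstyle\sum_j(2r_j+2).\]
In the second case $W$ is an $S^{k-1}$-bundle over a $d$-fold covering of
$N$, and the fiber sums are taken along the $d$ components of a fiber of
$W\to N$. All $r_j\geq-1$ and some $r_j\geq0$; the values $0$ and $-1$
stand for $S^{2k}$ and $S^{k-1}\times S^{k+1}$.
\end{quote}

The difficulty is that, for $k=4$, an isolated singularity may be wild.
In \cite{F} this is handled by King's classification of germs
\cite{King}, decomposition theory, the approximation of cell-like maps and
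Hamstrom's theorem on regular mappings. We know of no other proof; the
later paper \cite{F2} treats cone-like singularities and excludes these
dimensions.

Our first aim is to dispense with all these tools, and with the results of
\cite{Ant,CT,Tim}. We never determine the germ at a wild point, nor the
topology of its neighborhood. We cut the neighborhood out, insert a
product, and check by Alexander duality that the manifold has changed only
by a homotopy sphere.

A homotopy sphere $\Sigma^{2k}$ is \emph{invertible} if it is a connected
summand of $S^{2k}$. Invertible spheres form a group under connected sum.

\begin{definition}
A critical point is a \emph{pinch point} if, on a disk $D^{2k}$ around it
and in a chart of the target, the map is
\[tu\longmapsto\rho(t)h(u),\qquad u\in S^{2k-1},\quad 0\leq t\leq1.\]
Here $h:S^{2k-1}\to S^k$ is any smooth bundle with fiber $S^{k-1}$, and
$\rho$ is smooth, vanishes to infinite order at $0$, and has $\rho'>0$
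elsewhere. We call this map a \emph{cone} over $h$.
\end{definition}

\begin{theorem}\label{local}
If a smooth map $M\to N$ has $c<\infty$ critical points, then
$M\cong Q\#\Sigma$, where $\Sigma$ is invertible and $Q$ has a smooth map
to $N$ with at most $c$ critical points, all of them pinch points.
\end{theorem}

Our second aim is the global statement.

\begin{definition}
A \emph{spherical block} is a closed manifold $Y^{2k}$ with a smooth map
$Y\to S^{k+1}$ which has connected fibers, at least one pinch point, and no
other critical points. Let $W\to\widehat N$ be an $S^{k-1}$-bundle over a
$(k+1)$-manifold. Remove from each of $W$ and $Y$ the preimage of a small
open disk of regular values, and glue the two boundaries by a bundle
isomorphism. The result is a \emph{fiber sum} $W\oplus Y$. It maps to
$\widehat N\#S^{k+1}=\widehat N$ with the same critical points as $Y$.
\end{definition}

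\begin{theorem}\label{complete}
The number $\varphi(M,N)$ is finite if and only if one of the following
holds, for some invertible homotopy sphere $\Sigma$.
\begin{enumerate}
\item $M\cong W\#\Sigma$, where $W$ is a smooth fiber bundle over $N$.
Then $\varphi(M,N)\in\{0,1\}$.
\item $M\cong(W\oplus Y)\#\Sigma$, where $W$ is an $S^{k-1}$-bundle over a
finite covering $\widehat N$ of $N$, and $Y$ is a spherical block with
$2r+2$ critical points, $r\geq0$. Then $\varphi(M,N)\leq2r+2$.
\end{enumerate}
In the second case the block is as follows.
\begin{enumerate}
\item[(a)] If $k=2$, then $Y\cong\#_rS^2\times S^2$.
\item[(b)] If $k=4$, then $Y$ is $3$-connected and has the intersection
form of $\#_rS^4\times S^4$. If $p_1(Y)=0$, one can take
$Y=\#_rS^4\times S^4$. This is so whenever $p_1(M)$ vanishes on
$\pi_4(M)$.
\end{enumerate}
\end{theorem}

When $Y=\#_rS^k\times S^k$, case (2) is the second alternative of (F) with
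$r_1=r$ and $r_2=\dots=r_d=-1$, since the untwisted fiber sum with
$S^{k-1}\times S^{k+1}$ changes nothing. Thus Theorem \ref{complete}
contains all of (F), except for the vanishing of $p_1(Y)$ when $k=4$. We do
not prove this remaining assertion, because it is false.

\begin{proposition}\label{counter}
There is an $S^4$-bundle $E$ over $S^4$ with $p_1(E)\neq0$ and
$\varphi(E,S^5)=4$. The pair $(E,S^5)$ satisfies neither alternative of
{\rm(F)}.
\end{proposition}

Finally, Theorem \ref{local} shows at once that the bound in case (2) is
attained.

\begin{theorem}\label{compute}
In case {\rm(2)} of Theorem \ref{complete},
$\varphi(M,N)=\chi(M)=2r+2$.
\end{theorem}

This value is given in \cite[Theorem 1.3]{F} for $k=2$, and for $k=4$
under hypotheses on the fundamental groups. It is conjectured there that
those hypotheses can be dropped.

Theorem \ref{local} is proved in Section \ref{sec:local} and Theorem
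\ref{complete} in Section \ref{sec:global}. Section \ref{sec:compute}
contains the proofs of Theorem \ref{compute} and Proposition \ref{counter}.

\vspace{0.2cm}

\emph{Proviso}. Besides textbook topology we use the following theorems,
none of which concerns singularities. The first four are also used in
\cite{F}. The fifth replaces a classification of stably parallelizable
manifolds quoted there.
\begin{enumerate}
\item[(P)] A closed simply connected $3$-manifold is diffeomorphic to $S^3$
(Perelman, see \cite{MT}). Hence an embedded null-homotopic $2$-sphere in
the interior of a $3$-manifold bounds a ball
\cite[Proposition 3.10]{HatN}.
\item[(H1)] The inclusion $SO(k)\to\Diff^+(S^{k-1})$ is a homotopy
equivalence (\cite{Hat2} for $k=4$). In particular, every diffeomorphism of
$S^3$ extends over $D^4$ (Cerf \cite{Cerf}).
\item[(H2)] If $F$ is a compact connected orientable irreducible
$3$-manifold with $\partial F\neq\emptyset$, then
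$\pi_i\Diff(F\ {\rm rel}\ \partial F)=0$ for $i\geq1$ (Hatcher and Ivanov,
see \cite{Hat1,Hat2} and \cite[Main Theorem]{HaM}). The same holds for an
interval, by convexity.
\item[(S)] A compact contractible $8$-manifold with simply connected
boundary is diffeomorphic to $D^8$ \cite{Sm}. Hence every homotopy
$8$-sphere is a union of two disks, and is invertible.
\item[(W)] A closed $3$-connected $8$-manifold is determined, up to
connected sum with a homotopy sphere, by its intersection form on $H^4$
together with the class $p_1\in H^4$ \cite{Wall}.
\end{enumerate}

\section{Local structure of isolated singularities}\label{sec:local}

\subsection{Tubes}
Let $p$ be an isolated critical point of $f:M\to N$. Fix a closed
coordinate ball $B$ around $p$ which contains no other critical point and
is mapped into a chart $\R^{k+1}$ centered at $f(p)$. Put
$V=B\cap f^{-1}(0)$. The following is a version of the adapted
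neighborhoods of \cite{King,F}.

\begin{definition}
Let $D\subset\R^{k+1}$ be a closed round disk centered at $0$. A
\emph{tube} over $D$ is a compact connected $2k$-manifold with corners
$X\subset\Int B\cap f^{-1}(D)$, with $p\in\Int X$, whose boundary consists
of two faces: $X\cap f^{-1}(\partial D)$, and a possibly empty face
$\partial_hX$ on which $f$ is a submersion to $D$.
\end{definition}

There are arbitrarily small tubes. Indeed, by Sard's theorem almost every
small round ball $B'$ centered at $p$ has boundary transverse to
$V\setminus\{p\}$. Then $f|_{\partial B'}$ is a submersion over a
neighborhood of a small disk $D$, and the component of $p$ in
$B'\cap f^{-1}(D)$ is a tube.

Ehresmann's theorem gives two facts.
\begin{enumerate}
\item[(T1)] The map $X\setminus V\to D\setminus\{0\}$ is a fiber bundle.
Its fiber $F$, called the \emph{fiber of the tube}, is a compact orientable
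$(k-1)$-manifold. A collar of $\partial_hX$ is a product
$\partial F\times[0,1]\times D$ over the whole of $D$.
\item[(T2)] Let $X'\subset\Int X$ be a tube over $D'$, with fiber
$F'\subset\Int F$. Then $X$ deformation retracts to $X\cap f^{-1}(D')$,
which is the union of $X'$ and a product $(F\setminus\Int F')\times D'$.
\end{enumerate}

The next lemma is a standard general position argument; compare
\cite[Section 11]{Mil2} and \cite{FPZ}.

\begin{lemma}\label{connect}
The pair $(X,F)$ is $(k-1)$-connected. In particular $F$ is connected.
\end{lemma}
\begin{proof}
The set $V\cap X$ is the union of $p$ and a submanifold of codimension
$k+1$. A disk of dimension at most $k$ can be pushed off $p$, and then off
this submanifold. So $(X,X\setminus V)$ is $k$-connected. The pair
$(X\setminus V,F)$ is $(k-1)$-connected by (T1), since
$D\setminus\{0\}\simeq S^k$.
\end{proof}

\subsection{Choosing a tube}
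The idea of filling spheres with balls in order to apply (H2) is taken from
\cite{F}. We need only two tubes with a ball between them.

\begin{lemma}\label{good}
There is a tube $X$ such that either
\begin{enumerate}
\item[(i)] its fiber is $S^{k-1}$ and $\partial X\cong S^{2k-1}$; or
\item[(ii)] its fiber is an interval, or an irreducible $3$-manifold with
non-empty boundary.
\end{enumerate}
\end{lemma}
\begin{proof}
Either there are arbitrarily small tubes with closed fiber, or the fibers
of all small tubes have non-empty boundary. So we can choose two tubes and
a ball
\[X'\subset B'\subset\Int X\]
such that the fibers $F'\subset F$ are both closed or both have boundary.

Suppose that they are closed. Being connected, they are equal, and by (T2)
the inclusion $X'\to X$ is a homotopy equivalence. It factors through $B'$,
so $X$ is contractible. If $k=2$, then $\partial X$ is a circle bundle over
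$S^2$ and a homology sphere, hence it is $S^3$. If $k=4$, then $F$ is
simply connected by Lemma \ref{connect}, so $F\cong S^3$ by (P). Thus
$\partial X$ is simply connected, and $X\cong D^8$ by (S). This gives (i).

Suppose that they have boundary. If $k=2$, then $F$ is an interval, so let
$k=4$. The map $\pi_2(F)\to\pi_2(X)$ is injective by Lemma \ref{connect},
and $F'\subset B'$. Hence $\pi_2(F')\to\pi_2(F)$ is zero. Consider the
submanifolds $P\subset\Int F$ which are unions of $F'$ with some components
of $F\setminus\Int F'$, and for which $\pi_2(P)\to\pi_2(F)$ is zero. There
are finitely many; let $P$ be a maximal one. By (T2) it is the fiber of a
tube, and $\partial P\neq\emptyset$ because $P\neq F$.

By (P), a $2$-sphere embedded in $\Int P$ bounds a ball $A\subset\Int F$.
Each component of $F\setminus\Int P$ lies in $A$ or misses it. Moreover,
any map $S^2\to P\cup A$ can be pushed off the center of $A$, and then into
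$P$. So $P\cup A$ is again one of the submanifolds considered, and
$A\subset P$ by maximality. Thus $P$ is irreducible, which gives (ii).
\end{proof}

\subsection{Proof of Theorem \ref{local}}
Let $X$ be a tube as in Lemma \ref{good}, with fiber $F$. We define a model
$X^*\to D$ which agrees with $f:X\to D$ near the boundary.

In case (i), let $X^*=D^{2k}$, mapped by a cone over the bundle
$\partial X\to\partial D$. Its only critical point is a pinch point.

In case (ii), let $X^*=F\times D$, mapped by the projection, which has no
critical point. The obstruction to trivializing the bundle
$X\setminus V\to D\setminus\{0\}$, compatibly with the product collar of
(T1), lies in $\pi_{k-1}\Diff(F\ {\rm rel}\ \partial F)$. This group is
zero by (H2). So there is a diffeomorphism over $D$
\begin{equation}\label{trivial}
X\setminus V\cong X^*\setminus(F\times\{0\})
\end{equation}
which extends over the collars. It identifies neighborhoods of $\partial X$
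and $\partial X^*$.

Regard $B$ as a hemisphere of $S^{2k}$ and put
\[C=S^{2k}\setminus\Int X,\qquad \Sigma_p=C\cup X^*.\]
Replacing $X$ by $X^*$ turns $f$ into a smooth map $M\#\Sigma_p\to N$. We
claim that $\Sigma_p$ is an invertible homotopy sphere.

In case (i), and in case (ii) for $k=2$, the manifold $X^*$ is a disk once
its corners are rounded. Cutting $S^{2k}$ along the sphere $\partial X$
then exhibits $\Sigma_p$ as a connected summand of $S^{2k}$.

There remains case (ii) for $k=4$. By \eqref{trivial},
\[\Sigma_p\setminus(F\times\{0\})\cong S^8\setminus(V\cap X).\]
By general position, as in Lemma \ref{connect}, neither deletion changes
$\pi_i$ for $i\leq3$. So $\Sigma_p$ is $3$-connected. In the exact sequence
\[H_4(C)\longrightarrow H_4(\Sigma_p)\longrightarrow
H_4(X^*,\partial X^*)\]
the last group is $H^4(F)=0$. The first is $H^3(X)$, by Alexander duality.
By Lemma \ref{connect} it injects into $H^3(F)$, which is zero since
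$\partial F\neq\emptyset$. Thus $\Sigma_p$ is $4$-connected. It is a
homotopy sphere by Poincar\'e duality, and invertible by (S).

Perform this replacement at all critical points, in disjoint balls. The
result $Q$ is the connected sum of $M$ with the spheres $\Sigma_p$. Take
for $\Sigma$ the sum of their inverses. \qed

\subsection{Absorbing the homotopy sphere}
The following lemma goes back to Mazur \cite{Maz} and to Huebsch and Morse
\cite{HM}. It serves the same purpose in \cite{FPZ}. We include the proof.

\begin{lemma}\label{absorb}
Let $Q^{2k}$ be closed, connected and oriented, let $q\in Q$, and let
$\Sigma$ be invertible. There is a smooth homeomorphism $Q\#\Sigma\to Q$
which is a diffeomorphism over $Q\setminus\{q\}$.
\end{lemma}
\begin{proof}
Let $\Sigma'$ be the inverse of $\Sigma$. The two ways of bracketing the
infinite sum $Q\#\Sigma\#\Sigma'\#\Sigma\#\Sigma'\#\cdots$ identify it with
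$Q\setminus\{q\}$ and with $Q\#\Sigma$ minus a point. Passing to one-point
compactifications gives a homeomorphism $g:Q\#\Sigma\to Q$ which is a
diffeomorphism over $Q\setminus\{q\}$.

Work in a chart $\R^{2k}$ centered at $q$. For $i\geq1$ let
$\lambda_i:[0,\infty)\to[0,1]$ be smooth and non-decreasing, equal to $0$
near $0$ and to $1$ on $[1/i,\infty)$. Each map $\lambda_i(|g|)g$ is
smooth. Choose $c_i>0$ with $\sum c_i=1$, decreasing so fast that
$\sum c_i\lambda_i(|g|)g$ converges in $C^\infty$. The map
$\theta(x)=\sum c_i\lambda_i(|x|)x$ is a homeomorphism, a diffeomorphism
away from $0$, and the identity outside the unit ball. So $\theta\circ g$
is the required map.
\end{proof}

If $Q\to N$ has $s$ critical points, compose it with this map, taking for
$q$ one of the critical points when $s>0$. We obtain
\begin{equation}\label{upper}
\varphi(Q\#\Sigma,N)\leq\max(1,s).
\end{equation}

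\section{Proof of the structure theorem}\label{sec:global}

\subsection{Splitting off a fibration}

\begin{proposition}\label{split}
Let $Q^{2k}$ be closed, connected and oriented. Suppose that $f:Q\to N$ has
$s\geq1$ critical points, all of them pinch points. Then
$Q\cong W\oplus Y$, where $W$ is an $S^{k-1}$-bundle over a finite covering
of $N$ and $Y$ is a spherical block with $s$ critical points.
\end{proposition}
\begin{proof}
We use the Stein factorization. A component of a fiber $f^{-1}(y)$ is a
pinch point or a closed manifold of regular points. It has a neighborhood,
a cone or a product, which maps onto a neighborhood of $y$ with compact
connected fibers. By compactness there are finitely many components, and
these neighborhoods, chosen disjoint, contain all the nearby fibers. Hence
the space $\widehat N$ of components of fibers is a finite covering of $N$,
and $f$ lifts to a surjection $\widehat f:Q\to\widehat N$ with connected
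fibers.

The complement of the critical values in $\widehat N$ is connected, and
$\widehat f$ is an oriented fiber bundle over it. Its fiber is $S^{k-1}$,
as one sees near a pinch point. By (H1) it is the sphere bundle of an
oriented vector bundle $\xi$ of rank $k$.

Choose a disk $\Delta\subset\widehat N$ with all the critical values in its
interior. The sphere $\partial\Delta$ bounds
$\widehat N\setminus\Int\Delta$, over which $\xi$ is defined. So the Euler
class and $p_1$ of $\xi$ vanish on $\partial\Delta$. For $k\in\{2,4\}$
these classes determine oriented bundles of rank $k$ over $S^k$, so
$\xi|_{\partial\Delta}$ is trivial. Cut $Q$ along
$\widehat f^{-1}(\partial\Delta)$ and cap off both pieces with
$S^{k-1}\times D^{k+1}$. This gives $W$ and $Y$.
\end{proof}

\subsection{Spherical blocks}
Let $Y$ be a spherical block with $s$ critical points. Deleting small open
cones around them leaves a manifold $Y_0$. As above, it is the sphere
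bundle of an oriented vector bundle $\xi$ over the complement $S_0$ of $s$
open disks in $S^{k+1}$. Evaluation on the boundary spheres gives
\[H^k(S_0)=L=\{x\in\Z^s:\ x_1+\dots+x_s=0\}.\]
Let $e=(e_1,\dots,e_s)\in L$ be the Euler class of $\xi$. The components of
$\partial Y_0$ are spheres, so each $e_i=\pm1$. Hence $s=2r+2$ for some
$r\geq0$, and each sign occurs $r+1$ times.

\begin{proposition}\label{block4}
If $k=2$, then $Y\cong\#_rS^2\times S^2$.
\end{proposition}
\begin{proof}
Any permutation of the holes of $S_0$ is realized by an
orientation-preserving diffeomorphism, and an oriented circle bundle is
determined by its Euler class. So the diffeomorphism type of $Y_0$ depends
only on $r$. By Cerf's theorem the same is true of $Y$. It is therefore
enough to exhibit one block for each $r$. We use classical circle actions
(compare \cite{CL,Fin}).

For $r=0$, let $S^1$ act on $S^4\subset\C^2\times\R$ by scalars on $\C^2$.
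For $r=1$, let it rotate both factors of $S^2\times S^2$. These actions are
free outside $2$ and $4$ fixed points respectively, and near each fixed
point they are isomorphic to the scalar action on $\C^2$. Both orbit spaces
are $S^3$. For the second action, the two heights and the difference of the
longitudes identify the orbit space with $[-1,1]^2\times S^1$, the circles
over the boundary of the square being collapsed to points. Equivariant
connected sums at fixed points give an action of the same kind on
$\#_rS^2\times S^2$, with $2r+2$ fixed points and orbit space $S^3$.
Replacing the orbit map near each fixed point by a cone over the Hopf map
gives the block.
\end{proof}

\begin{proposition}\label{block8}
If $k=4$, then $Y$ is $3$-connected and $H^4(Y)=L/\Z e$. Its intersection
form is that of $\#_rS^4\times S^4$, and $p_1(Y)$ is the class of
$p_1(\xi)$.
\end{proposition}
\begin{proof}
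The base $S_0$ is $3$-connected, and the fiber is null-homotopic in a
boundary sphere of $Y_0$. So $Y_0$ and $Y$ are $3$-connected. The Gysin
sequence gives $H^4(Y)=H^4(Y_0)=L/\Z e$. The bundle $TY_0$ is stably the
pull-back of $\xi$, which gives $p_1(Y)$.

Let $Z$ be the boundary of the disk bundle of $\xi$. It is the union, along
$7$-spheres, of $Y_0$ and $s$ disk bundles over $S^4$ with Euler numbers
$e_i$. So its intersection form is the orthogonal sum of that of $Y$ and
the forms $\langle e_i\rangle$. The pull-back to $Z$ of a class $x\in L$
has square zero, since $H^8(S_0)=0$. Hence the image of $x$ in $H^4(Y)$ has
square $-\sum e_ix_i^2$. This number is even, because $\sum x_i=0$.

The form $-\sum e_ix_i^2$ on $\Z^s$ has signature zero, the vector $e$ is
isotropic, and $L=e^\perp$. So $L/\Z e$ has signature zero and rank $2r$.
An even unimodular form with these invariants is a sum of $r$ hyperbolic
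planes.
\end{proof}

By (W), this determines $Y$ up to a homotopy sphere in terms of the two
integer vectors $e$ and $p_1(\xi)$.

\subsection{End of proof of Theorem \ref{complete}}
The sufficiency of (1) and (2), and both bounds on $\varphi$, follow from
\eqref{upper}.

Conversely, suppose that $\varphi(M,N)$ is finite and write
$M\cong Q\#\Sigma$ as in Theorem \ref{local}. If $Q\to N$ has no critical
point, it is a fiber bundle and (1) holds. Otherwise Proposition
\ref{split} gives (2). Proposition \ref{block4} gives (a), and Proposition
\ref{block8} gives the first sentence of (b).

Suppose that $k=4$ and $p_1(Y)=0$. By (W), there is a homotopy sphere
$\Sigma'$ with $Y\#\Sigma'\cong\#_rS^4\times S^4$. By (S), the manifold
$Y\#\Sigma'$ is obtained by regluing the disk around one pinch point by a
diffeomorphism of $S^7$. Coning the resulting bundle $S^7\to S^4$ makes it
a spherical block. So we may replace $Y$ by $Y\#\Sigma'$, and $\Sigma$ by
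its sum with the inverse of $\Sigma'$.

Finally, every class in $H_4(Y)$ is represented by a $4$-sphere, which
misses a given regular fiber by general position. The complement of that
fiber in $Y$ embeds as an open subset of $M$. So $p_1(Y)=0$ if $p_1(M)$
vanishes on $\pi_4(M)$. \qed

\section{Computing $\varphi$ and the counterexample}\label{sec:compute}

\subsection{Proof of Theorem \ref{compute}}
Take any map $M\to N$ with $c<\infty$ critical points. Theorem \ref{local}
gives $Q\to N$ with $s\leq c$ pinch points, and $\chi(Q)=\chi(M)$. Suppose
first that $s\geq1$. By the proof of Proposition \ref{split}, $Q$ is
obtained by attaching $s$ disks $D^{2k}$ to the boundary of an
$S^{k-1}$-bundle. As $k-1$ is odd, $\chi(Q)=s$. If $s=0$, then $Q$ fibers
over the odd-dimensional manifold $N$, and again $\chi(Q)=s$. Thus
$\varphi(M,N)\geq\chi(M)$.

The same count applied to $W\oplus Y$ gives $\chi(M)=2r+2$, which is the
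upper bound of Theorem \ref{complete}. \qed

\begin{remark}
For simply connected manifolds the count $\chi(Q)=s$ is classical; see
\cite[Proposition 3.2]{F} and the references there.
\end{remark}

\subsection{Proof of Proposition \ref{counter}}
Write points of two copies of $S^4\subset\HH\times\R$ as $(x,a)$ and
$(y,b)$. Let $E$ be obtained by gluing $\{a>-1\}\times S^4$ to
$\{a<1\}\times S^4$, over $x\neq0$, by
\[(x,a,y,b)\longmapsto(x,a,x^{-1}\bar xy,b).\]
This is an $S^4$-bundle over $S^4$, so $\chi(E)=4$. The normal bundle of
the section $(y,b)=(0,1)$ has clutching map $y\mapsto x^{-2}y$, $|x|=1$.
The bundle with clutching map $y\mapsto x^iyx^j$ has $p_1=\pm2(i-j)$
\cite{Mil1}. So $p_1(E)$ takes the value $\pm4$ on this section.

Define $G:E\to\HH\times\R^2$ by $(\bar xy,a,b)$ on the first piece and by
$(xy,a,b)$ on the second. The two formulas agree under the gluing. Since
$|xy|^2=(1-a^2)(1-b^2)$, we have $\Phi\circ G=1$, where
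\[\Phi(z,a,b)=|z|^2+a^2+b^2-a^2b^2.\]
In particular $G$ never vanishes.

Consider a point other than the four points where $x=y=0$. There $G$ has
rank $5$. Indeed, if $x\neq0$, then $da\neq0$ and $G$ embeds the second
factor in a hyperplane on which $a$ is constant; if $y\neq0$, exchange the
factors. The radial derivative of $\Phi$ at the image point is
$2(1-a^2b^2)>0$, so the image of $dG$ does not contain the radial
direction. Hence $G/|G|:E\to S^5$ has at most four critical points. Since
$\chi(E)\neq0$, the first alternative of Theorem \ref{complete} and of (F)
is excluded, and $\varphi(E,S^5)=4$ by Theorem \ref{compute}.

Suppose that the second alternative of (F) holds. Then $d=1$, because $S^5$
is simply connected. The part of $W$ used in the fiber sum lies over a
$5$-disk, so it is $S^3\times D^5$. Delete from $E$ the core of this part
and one point of $\Sigma$. What remains is diffeomorphic to an open subset
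of $\#_{r_1}S^4\times S^4$, so it has $p_1=0$. The section above can be
pushed off a $3$-sphere and a point, by general position. So $p_1(E)$
vanishes on it, which is a contradiction. \qed

\begin{remark}
The proof of \cite[Proposition 3.3]{F} allows two oriented bundles around a
pinch point, the Hopf bundle and its negative. Reversing the orientation of
the fiber changes the sign of $e$ but not that of $p_1$. So the Hopf map
alone gives four oriented bundles over $S^4$, with
$(e,p_1)=(\pm1,\pm2)$, and $p_1(\xi)$ need not be a multiple of $e$ in
Proposition \ref{block8}. For the same reason spherical blocks need not be
stably parallelizable, a property which the proof of
\cite[Proposition 3.1]{F} quotes from \cite{Ant}.
\end{remark}

\end{document}
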